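\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[The Homotopy Type of the Space of MPS]{A Short Computation of the Homotopy Type of the Space of Matrix Product States}
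\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Spiegel, Qi, Stephen, Hermele, Pflaum and Beaudry that the space $\B$ of translation invariant injective matrix product states (MPS) is weakly equivalent to $K(\Z,2)\times K(\Z,3)$. The leading eigenvalues and eigenlines of linear combinations of the MPS matrices define a line bundle and a gerbe on $\B$. When both are trivial on a family, one explicit formula contracts the family to a product state. Two examples then finish the proof. The argument uses no quasifibrations, no filtration by bond dimension and no spectral estimates. That the projection from tensors to states is a quasifibration follows as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

This paper is about parametrized phases of quantum spin chains whose states are translation invariant injective matrix product states (MPS). Spiegel, Qi, Stephen, Hermele, Pflaum and Beaudry \cite{KZ3} assemble all such states, with no bound on the physical or bond dimension, into a space $\B$. It is the quotient $p\colon\E\to\B$ of a space of tensors by gauge transformations. Families of states over $X$ are maps $X\to\B$, and phases are homotopy classes of families. Kitaev predicted that invertible bosonic systems in one dimension form a $K(\Z,3)$. The main theorem of \cite{KZ3} confirms this for MPS, up to a factor that comes from translation invariance.

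\begin{thm*}[\ref{thm:main}]
There is a weak homotopy equivalence
\[K(\Z,2)\times K(\Z,3)\longrightarrow\B.\]
\end{thm*}

The difficulty is that the bond dimension can jump in a continuous family, so that $p$ is not a fiber bundle. The proof in \cite{KZ3} works through the jumps one at a time. It shows that $p$ is a fibration at each fixed bond dimension, uses spectral estimates to retract a neighborhood of the lower strata onto those strata, and concludes by the Dold--Thom criteria that $p$ is a quasifibration. A second quasifibration and obstruction theory then split $\B$ as a product. We know of no other proof. The recent paper \cite{GSSV}, which constructs a universal \v{C}ech class on spaces of symmetric MPS, quotes the theorem from \cite{KZ3}.

We instead define two cohomology classes of a family and show directly that they are the only obstructions to contracting it. The contraction adds one dimension to the bond space. It is given by the same formula at every bond dimension, and its continuity at the jumps comes from compactness of the unit ball.

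Several ingredients are borrowed. Gerbes were attached to families of MPS by Ohyama and Ryu \cite{OR} and by Qi et al.\ \cite{Charting}, starting from continuous tensors on the sets of an open cover. Our construction from eigenlines needs no such tensors. It follows the way Dixmier and Douady define their class from local rank one projections, and Lemma~\ref{lem:boundary} is their patching argument \cite{DD,RW}. Geiko \cite{Geiko} relates MPS to continuous-trace algebras, and observes that the degree three class obstructs a continuous choice of boundary conditions. The block matrices in Lemma~\ref{lem:blocks} are those used in \cite[\S3]{KZ3} to contract $\E$. What we add is a gauge covariant choice of their entries, which makes them contract families in $\B$ without any lift to $\E$.

No result of \cite{KZ3} is assumed. From outside we use only textbook homotopy theory and the facts about gerbes listed in Section~\ref{sec:gerbes}.

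\subsection{Sketch of the paper}

Section~\ref{sec:space} recalls the definition of $\B$ and shows that a convergent sequence of states has a subsequence that lifts to a convergent sequence of tensors. This is all the point-set topology we need. In Section~\ref{sec:invariants} we attach natural classes
\[\nu(f)\in H^2(X;\Z),\qquad \kappa(f)\in H^3(X;\Z)\]
to a family $f\colon X\to\B$. They play the roles of the Chern number per unit cell and the higher Berry class. The central step is in Section~\ref{sec:null}.

\begin{thm*}[\ref{thm:null}]
A family $f$ over a finite CW complex with $\nu(f)=0$ and $\kappa(f)=0$ is homotopic to a constant.
\end{thm*}

Thus $(\nu,\kappa)$ is injective on homotopy groups. In Section~\ref{sec:type}, two examples show that it is surjective, and the main theorem follows. Section~\ref{sec:quasi} is not needed for that proof. There we reverse the logic of \cite{KZ3} and deduce that $p$ is a quasifibration.

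\section{The Space of MPS}\label{sec:space}

We restate the definitions of \cite[\S2]{KZ3} without choosing bases. Let $\C^\infty=\bigcup_D\C^D$, with standard basis $e_1,e_2,\ldots$ and inner product linear in the second variable. A \emph{tensor} is a sequence $A=(A^1,A^2,\ldots)$ of operators on $\C^\infty$ with finitely many nonzero entries $A^i_{kl}$ in total. Let $V_A$ be the sum of the ranges of the $A^{i*}$, and let $Q_A$ be the orthogonal projection onto $V_A$. With respect to $V_A\oplus V_A^\perp$ we have
\begin{equation}\label{eq:form}
A^i=\blk{K_A^i}{0}{M_A^i}{0}.
\end{equation}

\begin{definition}
The set $\E$ consists of the nonzero tensors $A$ for which $K_A$ is \emph{injective} and \emph{right-normalized}, meaning that
\[
\operatorname{span}_i K_A^i=\End(V_A)\qquad\text{and}\qquad \sum_i K_A^iK_A^{i*}=1 .
\]
The subset $\E(d,D)$, on which $A^i_{kl}=0$ unless $i\le d$ and $k,l\le D$, has the Euclidean topology. We give $\E$ the colimit topology of these subsets.

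A \emph{gauge transformation} from $A$ to $A'$ is a phase $\mu\in\U(1)$ together with a unitary $Z\colon V_A\to V_{A'}$ such that $K_{A'}^i=\mu ZK_A^iZ^*$ for all $i$. No condition is placed on the blocks $M$. The quotient of $\E$ by the resulting equivalence relation is $p\colon\E\to\B$.
\end{definition}

If a tensor $A$ has the shape \eqref{eq:form} with respect to some $V\oplus V^\perp$, with $V\neq0$ and with injective right-normalized upper left block, then $V_A=V$ and $A\in\E$. So these are the spaces of \cite{KZ3}. We record three immediate facts.
\begin{enumerate}
\item[(F1)] For $0\neq\xi\in V_A$, the vectors $A^{i*}\xi=K_A^{i*}\xi$ span $V_A$, and $\sum_i\|A^{i*}\xi\|^2=\|\xi\|^2$.
\item[(F2)] For equivalent $A$ and $A'$, the phase $\mu$ is unique and $Z$ is unique up to a phase. Indeed, a gauge transformation from $A$ to itself satisfies $Y=\mu ZYZ^*$ for all $Y\in\End(V_A)$, so $\mu=1$ and $Z$ is scalar.
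\item[(F3)] A set $U\subset\B$ is open if and only if every $p^{-1}(U)\cap\E(d,D)$ is open in $\E(d,D)$. A gauge invariant function that is continuous on each of these open sets descends to a continuous function on $U$.
\end{enumerate}

The next proof is the standard argument with the mixed transfer operator; compare \cite[App.~A]{CPSV}.

\begin{lemma}\label{lem:hausdorff}
The space $\B$ is Hausdorff.
\end{lemma}

\begin{proof}
Fix $B\in\E$. For $A\in\E(d,D)$, let $r(A)$ be the spectral radius of $Y\mapsto\sum_iA^iYK_B^{i*}$ on $\Hom(V_B,\C^D)$. It is continuous in $A$. By \eqref{eq:form}, it equals the spectral radius of $Y\mapsto\sum_iK_A^iYK_B^{i*}$ on $\Hom(V_B,V_A)$, so $r$ descends to a continuous function on $\B$. Taking $Y=1$ gives $r(B)\geq1$. It therefore suffices to show that $r(A)\ge1$ implies $p(A)=p(B)$.

Suppose that $\sum_iK_A^iYK_B^{i*}=\lambda Y$ with $|\lambda|\geq1$ and operator norm $\|Y\|=1$. Choose unit vectors $\xi,\eta$ with $Y\eta=\xi$. By Cauchy--Schwarz and (F1),
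\[
1\le|\lambda|=\Big|\sum_i\langle K_A^{i*}\xi,\,YK_B^{i*}\eta\rangle\Big|
\le\Big(\sum_i\|YK_B^{i*}\eta\|^2\Big)^{1/2}\le1 .
\]
Equality holds throughout. Hence $YK_B^{i*}\eta=\lambda K_A^{i*}\xi$ and $K_B^{i*}\eta\in\ker(1-Y^*Y)$ for all $i$. By (F1), $Y$ is onto and isometric. The same argument now applies to every unit vector $\eta$ and gives $YK_B^{i*}=\lambda K_A^{i*}Y$. Thus $(\lambda,Y)$ is a gauge transformation from $B$ to $A$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\omega_n\to\omega$ in $\B$. After passing to a subsequence, there is a convergent sequence $A_n\to A$ in some $\E(d,D)$ with $p(A_n)=\omega_n$ and $p(A)=\omega$.
\end{lemma}

\begin{proof}
This is clear if $\omega_n=\omega$ infinitely often, so assume that $\omega\notin S=\{\omega_n\}_{n\geq1}$. Then $S$ is not closed. By (F3), some $\E(d,D)$ contains a convergent sequence $A_k\to A$ with $p(A_k)=\omega_{n_k}\in S$ and $p(A)\notin S$. Limits in $\B$ are unique by Lemma~\ref{lem:hausdorff}. So no value of $n_k$ occurs infinitely often, whence $n_k\to\infty$ and $p(A)=\omega$.
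\end{proof}

\section{The Two Invariants}\label{sec:invariants}

\subsection{Gerbes}\label{sec:gerbes}

A \emph{gerbe} on a space $X$ consists of an open cover $\{W_a\}$, Hermitian line bundles $L_{ab}$ on $W_a\cap W_b$, and associative unitary products $L_{ab}\otimes L_{bc}\to L_{ac}$ on triple intersections. Let $X$ be a CW complex. After refining the cover we can choose unit sections $s_{ab}$ of $L_{ab}$. The functions $g_{abc}$ defined by $s_{ab}s_{bc}=g_{abc}s_{ac}$ form a \v{C}ech cocycle, whose class in $\check H^2(X;\underline{\U(1)})\cong H^3(X;\Z)$ is the \emph{Dixmier--Douady class}. We use three standard properties; see \cite[Ch.~5]{Brylinski} and \cite{Murray}.
\begin{enumerate}
\item[(G1)] The class is natural under pullback, and is unchanged on passing to a refinement, in particular to a subcover.
\item[(G2)] If the class vanishes, then on some refinement the unit sections can be chosen with $s_{ab}s_{bc}=s_{ac}$.
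\item[(G3)] If $X=S^3$ is covered by two open balls $W_0,W_1$ meeting in a collar $S^2\times(0,1)$, then up to sign the class is the Chern number of $L_{10}$ on $S^2$.
\end{enumerate}

\subsection{Leading eigenvalues and eigenlines}

For $\alpha\in\C^\infty$ put $A^\alpha=\sum_i\alpha_iA^i$. By \eqref{eq:form}, the nonzero eigenvalues of $A^\alpha$ are those of $K_A^\alpha$, with the same multiplicities.

\begin{definition}
Let $U_\alpha\subset\B$ be the set of states $p(A)$ for which $A^\alpha$ has a nonzero, algebraically simple eigenvalue $\lambda$ of strictly larger modulus than all its other eigenvalues. For such $A$, put
\[
\theta_\alpha(A)=\lambda/|\lambda|,\qquad \ell_\alpha(A)=\ker(A^{\alpha*}-\bar\lambda)\subset V_A ,
\]
and let $P_\alpha(A)$ be the orthogonal projection onto the line $\ell_\alpha(A)$.
\end{definition}

Eigenvalues vary continuously, and so do the eigenlines of simple eigenvalues. Hence $U_\alpha$ is open, and $\theta_\alpha$ and $P_\alpha$ are continuous on each $p^{-1}(U_\alpha)\cap\E(d,D)$. The $U_\alpha$ cover $\B$, because injectivity lets us choose $\alpha$ so that $K_A^\alpha$ is a rank one projection. Under a gauge transformation $(\mu,Z)$ from $A$ to $A'$,
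\begin{equation}\label{eq:covariance}
\theta_\alpha(A')=\mu\,\theta_\alpha(A),\qquad \ell_\alpha(A')=Z\ell_\alpha(A).
\end{equation}
On $U_\alpha\cap U_\beta$ we consider
\begin{equation}\label{eq:cocycles}
\theta_\alpha/\theta_\beta\qquad\text{and}\qquad L_{\alpha\beta}=\Hom(\ell_\beta,\ell_\alpha).
\end{equation}
The ratios $\theta_\alpha/\theta_\beta$ are gauge invariant, so they are the transition functions of a line bundle on $\B$.

The lines $L_{\alpha\beta}(A)$ for different representatives of a state are identified by $s\mapsto ZsZ^*$, which is canonical by (F2). These identifications respect the elements
\begin{equation}\label{eq:sections}
\sigma^i_{\alpha\beta}(A)=\theta_\alpha(A)^{-1}P_\alpha(A)A^iP_\beta(A)\in L_{\alpha\beta}(A),
\end{equation}
which are continuous matrix-valued functions of $A$. By injectivity, at each point at least one of them is nonzero. Their norms, their ratios, and the ratios $\sigma^i_{\alpha\beta}\sigma^j_{\beta\gamma}/\sigma^k_{\alpha\gamma}$ are continuous where defined and gauge invariant, so they descend to $\B$ by (F3). The sections \eqref{eq:sections} therefore serve as local trivializations that make $L_{\alpha\beta}$ a Hermitian line bundle on $U_\alpha\cap U_\beta$. With composition as the product, we have a gerbe on $\B$.

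\begin{definition}
Let $X$ be a CW complex and let $f\colon X\to\B$ be continuous. We write $\nu(f)\in H^2(X;\Z)$ for the first Chern class of the pullback of the line bundle, and $\kappa(f)\in H^3(X;\Z)$ for the Dixmier--Douady class of the pullback of the gerbe.
\end{definition}

Both classes are natural in $X$, and hence are homotopy invariants of $f$.

\section{Families with Vanishing Invariants}\label{sec:null}

In this section $X$ is a finite CW complex and $f\colon X\to\B$ satisfies $\nu(f)=0$ and $\kappa(f)=0$. We first turn these hypotheses into a globally defined phase and line.

\begin{lemma}\label{lem:boundary}
For some $m$, one can assign to each pair $(x,A)$ with $p(A)=f(x)$ a phase $\theta(x,A)\in\U(1)$ and a line $\ell(x,A)\subset V_A^{\oplus m}$ with the following properties.
\begin{enumerate}
\item[(i)] If $(\mu,Z)$ is a gauge transformation from $A$ to $A'$, then $\theta(x,A')=\mu\,\theta(x,A)$ and $\ell(x,A')=Z^{\oplus m}\ell(x,A)$.
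\item[(ii)] Both are continuous on the set of such pairs in each $X\times\E(d,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G2) and compactness there is an open cover $W_1,\ldots,W_m$ of $X$, with $f(W_a)\subset U_{\alpha_a}$, and there are unit sections $s_{ab}$ of $f^*L_{\alpha_a\alpha_b}$ over $W_a\cap W_b$ with $s_{ab}s_{bc}=s_{ac}$. We abbreviate $\alpha_a$ to $a$ in subscripts. Since $\nu(f)=0$, there are continuous $\tau_a\colon W_a\to\U(1)$ with $\theta_a/\theta_b=\tau_a/\tau_b$. Put $\theta(x,A)=\theta_a(A)/\tau_a(x)$ for any $a$ with $x\in W_a$.

A representative $A$ of $f(x)$ turns $s_{ab}(x)$ into a partial isometry $s_{ab}(x,A)$ from $\ell_b(A)$ onto $\ell_a(A)$. This matrix is continuous in $(x,A)$, since locally it is a continuous function of $x$ times one of the matrices \eqref{eq:sections}. The relation $s_{ab}s_{bc}=s_{ac}$ gives $s_{aa}=P_a$ and $s_{ab}^*=s_{ba}$. Choose continuous $\phi_a\geq0$ supported in $W_a$ with $\sum_a\phi_a^2=1$, and define
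\[
\Pi(x,A)=\big(\phi_a(x)\phi_b(x)\,s_{ab}(x,A)\big)_{a,b=1}^m ,
\]
where undefined entries are zero. If $x\in W_c$ and $\xi\in\ell_c(A)$ is a unit vector, then $\Pi=uu^*$ for the unit vector $u=(\phi_as_{ac}\xi)_a\in V_A^{\oplus m}$. So $\Pi$ is a rank one projection, continuous in $(x,A)$. Let $\ell(x,A)$ be its range. Property (i) follows from \eqref{eq:covariance} and the definition of $L_{\alpha\beta}$.
\end{proof}

Next we write down a path from a state to a product state, adapted from \cite[\S3]{KZ3}. We identify $\C\oplus\C^\infty$ with $\C^\infty$ by shifting the basis.

\begin{lemma}\label{lem:blocks}
Let $A\in\E$ satisfy $K_A^i=0$ for $i>d$. Let $v_j\in V_A$ and $w_j\in\C^\infty$, indexed by a finite set $J$, satisfy
\begin{equation}\label{eq:vw}
\operatorname{span}_jv_j=V_A,\qquad\sum_j\|v_j\|^2=1,\qquad\sum_j(Q_Aw_j)(Q_Aw_j)^*=Q_A .
\end{equation}
For $t\in[0,1]$, let $H_t(A,v,w)$ be the tensor on $\C\oplus\C^\infty$ whose matrices are
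\[
\sqrt{1-t}\blk000{A^i},\quad
\sqrt{1-t}\blk0{v_j^*}00,\quad
\sqrt{t}\blk00{w_j}0,\quad
\sqrt{t}\blk1000 ,
\]
for $i\le d$ and $j\in J$, listed in a fixed order starting with $i=1,\ldots,d$. Then $H_t\in\E$. Moreover, $p(H_0)=p(A)$, and $p(H_1)$ depends only on $d$ and $|J|$.
\end{lemma}

\begin{proof}
For $0<t<1$, all the matrices vanish on the orthogonal complement of $\C\oplus V_A$. Their compressions to $\C\oplus V_A$ are obtained by replacing $A^i$ with $K_A^i$ and $w_j$ with $Q_Aw_j$. By \eqref{eq:vw}, the four types span the four blocks of $\End(\C\oplus V_A)$, and the normalization sum is $(1-t)+t=1$ on each of the two summands.

For $t=0$, the matrices vanish on the orthogonal complement of $0\oplus V_A$ and compress there to $K_A$. For $t=1$, they vanish on the orthogonal complement of $\C\oplus0$ and compress there to $(0,\ldots,0,1)$.
\end{proof}

\begin{theorem}\label{thm:null}
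Let $X$ be a finite CW complex. If $f\colon X\to\B$ satisfies $\nu(f)=0$ and $\kappa(f)=0$, then $f$ is homotopic to a constant.
\end{theorem}

\begin{proof}
There is a $d$ such that $K_A^i=0$ whenever $i>d$ and $p(A)\in f(X)$. Otherwise we could find a convergent sequence $x_n$ for which the last nonzero matrix of $f(x_n)$ has index greater than $n$, contradicting Lemma~\ref{lem:lift}. Take $m$, $\theta$ and $\ell$ from Lemma~\ref{lem:boundary}, and let $J=\{1,\ldots,d\}\times\{1,\ldots,m\}$.

\smallskip
\emph{The homotopy.} Given $x\in X$, make the following choices.
\begin{enumerate}
\item Choose a representative $A$ of $f(x)$ with $\theta(x,A)=1$. Any representative can be multiplied by a phase to achieve this.
\item Choose a unit vector $(u_1,\ldots,u_m)\in\ell(x,A)$. For $j=(i,a)\in J$ put
\[v_j=A^{i*}u_a,\qquad R=\sum_jv_jv_j^*.\]
\item Choose vectors $w_j\in\C^\infty$ with $R^{1/2}w_j=v_j$.
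\end{enumerate}
By (F1), the $v_j$ span $V_A$ and $\sum_j\|v_j\|^2=1$. So $R$ is invertible on $V_A$ and zero on $V_A^\perp$, and the equation in (3) says exactly that $Q_Aw_j=R^{-1/2}v_j$. This gives \eqref{eq:vw}. It also shows that the solution $w_j$ lying in $V_A$ has norm at most $1$. Define
\[h(x,t)=p\big(H_t(A,v,w)\big).\]

Suppose that $A',u',w'$ is a second set of choices at $x$. By Lemma~\ref{lem:boundary}(i), a gauge transformation from $A$ to $A'$ has $\mu=1$, and we can adjust the phase of $Z$ so that $Zu_a=u_a'$ for all $a$. Then $Zv_j=v_j'$ and $ZQ_Aw_j=Q_{A'}w_j'$. For $0<t<1$, the pair $(1,1\oplus Z)$ is therefore a gauge transformation between the two tensors $H_t$. Together with Lemma~\ref{lem:blocks}, this shows that $h$ is well defined, that $h(\cdot,0)=f$, and that $h(\cdot,1)$ is constant.

\smallskip
\emph{Continuity.} Since $X\times[0,1]$ is metrizable, it suffices to show that every sequence $(x_n,t_n)\to(x,t)$ has a subsequence along which $h(x_n,t_n)\to h(x,t)$. By Lemma~\ref{lem:lift}, we may assume that $f(x_n)$ and $f(x)$ have representatives $A_n\to A$ in some $\E(d',D)$. After dividing them by the phases $\theta(x_n,A_n)\to\theta(x,A)$, they satisfy (1). Make choices (2) and (3) at each $x_n$, taking $w_{n,j}\in V_{A_n}$. All the vectors $u_{n,a}$ and $w_{n,j}$ lie in the unit ball of $\C^D$, so along a subsequence they converge to vectors $u_a$ and $w_j$.

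By Lemma~\ref{lem:boundary}(ii), $u$ is a unit vector in $\ell(x,A)$. Also $v_{n,j}\to v_j$ and $R_n^{1/2}\to R^{1/2}$, so $R^{1/2}w_j=v_j$. Thus the limits are a valid set of choices at $x$. The tensors $H_{t_n}(A_n,v_n,w_n)$ converge to $H_t(A,v,w)$ in $\E(d+2dm+1,D+1)$, and applying $p$ finishes the proof.
\end{proof}

\begin{remark}
When the bond dimension drops in the limit, $R_n^{-1/2}$ is unbounded, and the limit $w_j$ can lie outside $V_A$ and depend on the subsequence. This is why (3) allows any solution. The component of $w_j$ outside $V_A$ enters only the block $M$ of $H_t$, which $p$ forgets.
\end{remark}

\section{Weak Homotopy Type of \texorpdfstring{$\B$}{B}}\label{sec:type}

It remains to realize the two invariants on spheres. The first family below is the family of product states in \cite[\S7]{KZ3}. The second is modeled on the Chern number pump \cite{pump,Charting}, and uses the renormalization fixed point tensors $E_{kl}\rho^{1/2}$ of \cite{VCLRW}, where the $E_{kl}$ are matrix units.

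\begin{proposition}\label{prop:examples}
There are maps $\psi_2\colon S^2\to\B$ and $\psi_3\colon S^3\to\B$ such that $\nu(\psi_2)$ generates $H^2(S^2;\Z)$ and $\kappa(\psi_3)$ generates $H^3(S^3;\Z)$.
\end{proposition}

\begin{proof}
The space $\E(2,1)$ is the unit sphere in $\C^2$, and $p$ induces a map $\psi_2\colon\CP^1\to\B$. The preimages of $U_{e_1}$ and $U_{e_2}$ are the two standard charts, and the transition function at $[z_1:z_2]$ is the phase of $z_1/z_2$. It has degree $\pm1$, so $\nu(\psi_2)$ is a generator.

Let $\Delta$ be the set of positive semidefinite $2\times2$ matrices of trace one. It is a closed $3$-ball with center $\frac12 1$, and its boundary is the sphere $\CP^1$ of rank one projections. For $\rho\in\Delta$, let $A(\rho)$ be the tensor with the five matrices
\[
\rho\qquad\text{and}\qquad(1-\rho^2)^{1/2}E_{kl}\,\rho^{1/2},\quad k,l\in\{1,2\},
\]
the first two being $A^1=\rho$ and $A^2=(1-\rho^2)^{1/2}E_{11}\rho^{1/2}$. In the interior of $\Delta$ both square roots are invertible, so $A(\rho)$ is injective, and
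\[\sum_iA^iA^{i*}=\rho^2+(1-\rho^2)\tr\rho=1.\]
On the boundary, the last four matrices are $(1-\rho)E_{kl}\rho$. There $V_A$ is the range of $\rho$ and $K_A=(1,0,0,0,0)$. So $A\colon\Delta\to\E(5,2)$ is continuous, and $p\circ A$ descends to a map $\psi_3$ on $\Delta/\partial\Delta=S^3$.

The preimage of $U_{e_1}$ is the complement of the center, and $\ell_{e_1}$ is the top eigenline of $\rho$. The matrix $A^2$ has rank at most one. Its trace $\langle e_1,\rho^{1/2}(1-\rho^2)^{1/2}e_1\rangle$ is positive in the interior and zero on the boundary. So the preimage of $U_{e_2}$ is the interior, and there the line bundle $\ell_{e_2}$ is trivialized by $\rho^{1/2}e_1$. These two open balls cover $S^3$ and meet in $\CP^1\times(0,1)$, where $\Hom(\ell_{e_2},\ell_{e_1})$ is the tautological line bundle. By (G1) and (G3), $\kappa(\psi_3)$ is a generator.
\end{proof}

\begin{theorem}\label{thm:main}
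There is a weak homotopy equivalence $K(\Z,2)\times K(\Z,3)\to\B$. Moreover, for every CW complex $X$, the map
\[(\nu,\kappa)\colon[X,\B]\longrightarrow H^2(X;\Z)\times H^3(X;\Z)\]
is a bijection.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:null} for $X=S^0$ shows that $\B$ is path connected. Let $g\colon Y\to\B$ be a CW approximation. The classes $\nu(g)$ and $\kappa(g)$ are represented by a map
\[\Phi\colon Y\to K(\Z,2)\times K(\Z,3).\]
For $n\geq1$, suppose that $\gamma\colon S^n\to Y$ lies in the kernel of $\Phi_*$. By naturality $\nu(g\gamma)=0$ and $\kappa(g\gamma)=0$, so $g\gamma$ is null-homotopic by Theorem~\ref{thm:null}. A freely null-homotopic map is trivial in $\pi_n$, and $g_*$ is injective, so $[\gamma]=0$. Hence $\Phi_*$ is injective. The maps $\psi_2$ and $\psi_3$ factor through $g$ up to homotopy, so Proposition~\ref{prop:examples} shows that $\Phi_*$ is surjective.

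Thus $\Phi$ is a weak equivalence. We take countable CW models of the two Eilenberg--Mac Lane spaces, so that their product is a CW complex. By Whitehead's theorem $\Phi$ has a homotopy inverse, and its composite with $g$ is the required map. The last assertion holds because weak equivalences induce bijections on $[X,-]$. See \cite[Ch.~4]{Hatcher} for these facts.
\end{proof}

\section{The Quasifibration \texorpdfstring{$\E\to\B$}{E to B}}\label{sec:quasi}

The main theorem is now proved. We close by deducing from it the result on which the original proof rests. The descriptions of $\E$ and of the fibers in the first two steps follow \cite[\S\S3--4]{KZ3}.

\begin{corollary}
The space $\E$ is weakly contractible, and $p\colon\E\to\B$ is a quasifibration.
\end{corollary}

\begin{proof}
\emph{The total space.} For $A\in\E(d,D)$ and $j=(i,a)$ with $i\le d$ and $a\le D$, put $w_j=A^ie_a$ and $v_j=A^{i*}e_a/N$, where $N^2=\sum_i\tr(A^iA^{i*})$. These vectors are continuous in $A$ and satisfy \eqref{eq:vw}. Apply Lemma~\ref{lem:blocks}, this time placing the new summand $\C$ on the coordinate $e_{D+1}$. The tensor $H_0$ differs from $A$ only in the block $M$, and $H_1$ differs from a fixed tensor only in the block $M$. Adding straight line homotopies at both ends shows that the inclusion $\E(d,D)\to\E$ is null-homotopic. Every compact subset of $\E$ lies in some $\E(d,D)$, so $\E$ is weakly contractible.

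\smallskip
\emph{The fibers.} Let $F=p^{-1}(\omega)$. Represent $\omega$ by an injective right-normalized tensor $K$ on $\C^\chi$, and choose $\alpha$ with $K^\alpha=E_{11}$. On $F$ the projection $Q_A$ has constant rank and is therefore continuous. Scaling $M$ to zero deformation retracts $F$ onto the set of tensors $\mu ZKZ^*$, where $Z$ runs over the contractible Stiefel space $\mathrm{St}$ of isometries $\C^\chi\to\C^\infty$. By (F2) and compactness of the finite stages, this set is homeomorphic to $\U(1)\times(\mathrm{St}/\U(1))$. On it, the map
\begin{equation}\label{eq:fiber}
(\theta_\alpha,\ell_\alpha)\colon F\longrightarrow\U(1)\times\CP^\infty
\end{equation}
is $(\mu,[Z])\mapsto(\mu,[Ze_1])$. Since $Z\mapsto Ze_1$ is a map of principal $\U(1)$-bundles with contractible total spaces, \eqref{eq:fiber} is a weak equivalence.

\smallskip
\emph{The comparison.} By the first two steps, $\pi_n(\E,F)\cong\pi_{n-1}(F)$ is $\Z$ for $n=2,3$ and is trivial for all other $n\geq1$. The same holds for $\pi_n(\B)$ by Theorem~\ref{thm:main}. So it suffices to show that $p_*$ sends a generator $G\colon(D^n,S^{n-1})\to(\E,F)$ to a generator for $n=2,3$.

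Let $f\colon S^n=D^n/S^{n-1}\to\B$ be induced by $p\circ G$. Let $W_0$ be the open disk, and let $W_1\subset f^{-1}(U_\alpha)$ be the image of a thin collar of the boundary. Over $W_0$ the family is represented by $G$, so each $\theta_\beta\circ G$ is a function and each $\ell_\beta\circ G$ is a line bundle on $W_0\cap f^{-1}(U_\beta)$. We may therefore adjoin $W_0$ to the cover $\{f^{-1}(U_\beta)\}$, using \eqref{eq:cocycles} with $\theta_0=1$ and $\ell_0=\C$. This does not change $\nu(f)$ or $\kappa(f)$. On the refinement $\{W_0,W_1\}$, the transition function is $\theta_\alpha\circ G$ and the line bundle $L_{10}$ is $\ell_\alpha\circ G$.

Up to sign, then, $\nu(f)$ is the degree of $\theta_\alpha\circ G$ on $S^1$ when $n=2$, and $\kappa(f)$ is the Chern number of $\ell_\alpha\circ G$ on $S^2$ when $n=3$. These numbers are $\pm1$ because \eqref{eq:fiber} is a weak equivalence. By Theorem~\ref{thm:main}, $f$ generates $\pi_n(\B)$.
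\end{proof}

\end{document}
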